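# Simpler Multi-Dimensional Forecasting for Swap Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A public forecaster predicts a $d$-dimensional outcome for $T$ rounds, and agents with unknown utilities best respond. Rivkin, Deo-Campo Vuong, Kleinberg, Onyeze, Sinanaj and Tardos (2026) proved two bounds on the swap regret of all $k$-action agents at once. For fixed $d$, they obtain $\widetilde O(k^{\lceil d/2\rceil/2}\sqrt T)$ in polynomial time. For arbitrary $d$, they obtain $\widetilde O(d\sqrt{kT})$ with a slower algorithm that is told $k$. We give one short proof of both theorems, with no loss in rate, confidence or running time. A single forecaster hedges against a pool of bettors. Set up for $k$-action agents, it gives the second theorem. Set up for $(d+2)$-action agents, it gives the first, for every $k$. The proof imports no regret bound, and its only concentration inequality is Markov's.

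## 1 Introduction

One river forecast may be read by a farmer, a ferry operator and the engineer of a dam. They have different options and different stakes, and whoever issues the forecast knows neither. Still, each of them would like to take it at face value.

Swap regret makes this wish precise. The ferry operator has little swap regret if no single alternative would have served her much better over the days she sailed, and likewise for each of her other choices. An agent with $k$ actions can secure swap regret $\widetilde O(\sqrt{kT})$ by running the algorithm of Blum and Mansour (2007) herself. Roth and Shi (2024) asked whether one forecaster can do the learning for everyone. Rivkin et al. (2026) showed that it can, at rate $\widetilde O(\sqrt T)$ in every dimension.

Their two theorems use two algorithms, each resting on a separate result from online learning. The efficient one also needs a substantial amount of polytope theory. We show that one algorithm and three short lemmas can do this work.

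### 1.1 Model

Fix a nonempty convex compact set $\mathcal C\subseteq[0,1]^d$ and a horizon $T\ge2$. In round $t$ the forecaster draws a prediction $\hat y_t\in\mathcal C$ and an adversary chooses an outcome $y_t\in\mathcal C$. The adversary may randomize and may use all earlier rounds, but does not see the current draw.

An agent is a function $u:[k]\times\mathcal C\to[0,1]$ that is affine in the outcome. In round $t$ she plays the least action $a_t$ that maximizes $u(\cdot,\hat y_t)$. We write $L$ for a bound on the $\ell_\infty$-Lipschitz constants of the maps $u(a,\cdot)$. An affine change of coordinates makes $L\le2d$ for all agents at once (Appendix A).

**Definition 1 (Downstream swap regret).** Let
$$DSR(u)=\max_{\phi:[k]\to[k]}\sum_{t=1}^T\big[u(\phi(a_t),y_t)-u(a_t,y_t)\big],$$
and let $MDSR(k)$ be the supremum of $DSR(u)$ over agents with $k$ actions.

Duplicating an action changes nothing, so $MDSR(k)$ also covers agents with fewer actions.

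### 1.2 Our Results

We reprove the two main theorems of Rivkin et al.

**Theorem 1 (Informal version of Theorem 3).** *For fixed $d$, a polynomial-time forecaster ensures that, with probability at least $1-\delta$, every $k$ satisfies*
$$MDSR(k)\le C_d\,k^{\lceil d/2\rceil/2}\sqrt{T\ln(T/\delta)}.$$

**Theorem 2 (Informal version of Theorem 4).** *Given $k$, a forecaster ensures that, with probability at least $1-T^{-2d}$,*
$$MDSR(k)=O\big(dL\sqrt{kT\ln T}\big).$$

The table shows what each part of the original argument becomes.

| Step | Rivkin et al. | This paper |
|---|---|---|
| Bias, low dimensions | Theorem of Noarov et al. (2023), then Freedman's inequality | Lemma 4: minimax and Markov |
| Bias, high dimensions | Theorem of Lee et al. (2022) | Lemma 4 again |
| Counting objectives | Sauer–Shelah lemma; hyperplane arrangements | Lemma 2, which also lists them |
| Splitting regions | Upper Bound Theorem, pulling triangulation, restriction to facets, projection | Lemma 3: cones, counted directly |
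| Lipschitz constant | John's theorem | A largest simplex |

Rivkin et al. state the formal version of Theorem 1 for the forecaster of Noarov et al. We prove the same guarantee for a more elementary forecaster. Our Lemma 3 produces sets from the family they use, so it can also replace the triangulation lemma in their analysis.

### 1.3 Background

As in earlier work, forecasts are restricted to a finite set and regret is bounded through bias.

**Definition 2 (Discretized prediction set).** Divide $[0,1]^d$ into $T^d$ closed cubes of side $1/T$. Let $P$ consist of one point of $\mathcal C$ from each cube that meets $\mathcal C$. Thus $|P|\le T^d$, and every point of $\mathcal C$ is within $\ell_\infty$-distance $1/T$ of $P$.

The coordinates and $P$ depend only on $\mathcal C$ and $T$. Like Rivkin et al., we treat them as given when measuring running time. For that purpose, the input numbers are rationals of polynomial length.

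**Definition 3 (Bias).** For $S\subseteq P$, let $n(S)$ be the number of rounds with $\hat y_t\in S$, and let
$$\beta(S)=\Big\|\sum_{t:\,\hat y_t\in S}(y_t-\hat y_t)\Big\|_\infty .$$

The following reduction is due to Noarov et al. (2023).

**Lemma 1.** *If $\mathcal R$ is a partition of $P$ and the best response of $u$ is constant on each part, then $DSR(u)\le2L\sum_{S\in\mathcal R}\beta(S)$.*

*Proof.* Fix $\phi$ and a part $S$ with $n(S)>0$ and best response $a$. The function $h=u(\phi(a),\cdot)-u(a,\cdot)$ is affine, $2L$-Lipschitz and nonpositive on $S$. Let $\bar y$ and $\bar p$ be the mean outcome and mean forecast over the rounds with $\hat y_t\in S$. Then $h(\bar p)\le 0$, so these rounds contribute
$$n(S)\,h(\bar y)\le n(S)\big(h(\bar y)-h(\bar p)\big)\le2L\beta(S).\qquad\square$$

We use three textbook tools without proof.

- **The minimax theorem.** In a finite zero-sum game, if each mixed strategy of the maximizer has a reply with expected payoff at most $\epsilon$, then one mixed strategy of the minimizer holds every reply to $\epsilon$.
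- **Linear programming** is solvable in polynomial time (Schrijver, 1986).
- **Basic facts about faces of polytopes** (Ziegler, 1995), which we state where they are used.

### 1.4 Our Approach

We attach a few bettors to each pattern of bias that we want to rule out. A bettor grows rich if her pattern appears. The forecaster randomizes so that the total wealth barely grows in expectation, and by Markov's inequality it is then unlikely that anyone becomes rich. This bounds the realized bias of all patterns at once, in terms of how often each was actually in play.

#### 1.4.1 Low Dimensions – Small Agents Suffice

We bet only on the best response regions of agents with $d+2$ actions, of which there are polynomially many. To handle a larger agent, we read her utilities as the constraints of one polytope around the origin of $\mathbb R^{d+1}$. A forecast is a ray, and her best response is the facet that the ray hits. Subdividing the boundary cuts space into $O_d(k^{\lceil d/2\rceil})$ cones with $d+1$ sides each. Every such cone is a best response region of a small agent.

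#### 1.4.2 High Dimensions – One Bet per Partition

If we can afford to bet on agents with $k$ actions, no subdivision is needed. The total bias of an agent's partition is then the payoff of a single bet.

### 1.5 Related Work

Calibrated forecasts give every best-responding agent low swap regret (Foster and Vohra, 1997), but calibration is a costly goal. See Fishelson and Mohri (2026) for recent progress in high dimensions. Kleinberg et al. (2023) aimed directly at downstream external regret. Roth and Shi (2024), building on Noarov et al. (2023), did so for swap regret, and Hu and Wu (2024) removed the dependence on $k$ when $d=1$.

The closest work is Rivkin et al. (2026), whose proofs of Theorems 1 and 2 are the only ones we know. We keep several of their ideas:

- splitting best response regions into simplices using one polytope in $\mathbb R^{d+1}$;
- perturbing and translating to avoid degeneracy;
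- testing a whole partition with one signed coordinate per region.

The techniques we substitute also have a history. Forecasting so that a bettor cannot profit is *defensive forecasting* (Vovk et al., 2005), and its randomized minimax form is due to Vovk and Shafer (2005). The wealth update and its logarithmic estimate come from the Prod algorithm of Cesa-Bianchi, Mansour and Stoltz (2007). The nearest relative of Lemma 4 is in Okoroafor (2026, Section 3), who treats binary outcomes with a variance-corrected exponential potential, a grid of scales and Markov's inequality. Farina and Perdomo (2026) give a general reduction based on the same per-round game, with bias averaged over the forecaster's draws.

The vertex count in Lemma 3 is the argument of Seidel (1995). Lemma 2 uses the standard description of the minimal faces of a polyhedron (Schrijver, 1986). Appendix A uses the barycentric spanners of Awerbuch and Kleinberg (2008). Our contribution is to arrange these ideas into one short and complete proof.

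## 2 Efficient Forecasting in Low Dimensions

Write $D=d+1$, and $\tilde p=(p,1)\in\mathbb R^D$ for $p\in P$.

**Definition 4 (Labelings).** Vectors $w_1,\dots,w_K\in\mathbb R^D$ *induce* the map $\rho:P\to[K]$ that sends $p$ to the least $a$ maximizing $\langle w_a,\tilde p\rangle$. We call such a map a *$K$-labeling*. It is induced *strictly* if the maximizer is unique for every $p$.

The best responses of a $K$-action agent form a $K$-labeling. Every labeling can be induced strictly: since $P$ is finite, it suffices to subtract $a\gamma$ from the last coordinate of each $w_a$ for a small $\gamma>0$.

**Definition 5 (Tests).** A *test* is a map $f:P\to\{0,\pm e_1,\dots,\pm e_d\}$. The family $\mathcal F_K$ consists of the tests $f(p)=v_{\rho(p)}$, where $\rho$ is a $K$-labeling and $v_1,\dots,v_K\in\{0,\pm e_1,\dots,\pm e_d\}$.

Section 2.2 defines a forecaster $\mathrm{Bet}(\mathcal F)$ for any nonempty family $\mathcal F$ of tests.

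**Theorem 3.** *Run $\mathrm{Bet}(\mathcal F_{d+2})$ in the coordinates of Appendix A. For every adversary and every $\delta\in(0,1)$, with probability at least $1-\delta$, all $k$ satisfy*
$$MDSR(k)\le C_d\,k^{\lceil d/2\rceil/2}\sqrt{T\ln(T/\delta)},$$
*where $C_d$ depends only on $d$. Each round takes time $T^{O(d^3)}$.*

Section 2.1 counts the tests and splits large agents into small pieces. Section 2.2 bounds the payoff of every test, and Section 2.3 combines the two.

### 2.1 Two geometric lemmas

**Lemma 2 (Counting).** *If $K\le T^{d+1}$, then $|\mathcal F_K|\le T^{12Kd^2}$, and $\mathcal F_K$ can be listed in time $T^{O(Kd^2)}$.*

*Proof.* Fix a $K$-labeling $\rho$ and consider the following system in $w\in\mathbb R^{KD}$:
$$\langle w_{\rho(p)}-w_b,\tilde p\rangle\ge1\qquad(p\in P,\ b\ne\rho(p)).$$
Every solution induces $\rho$, and scaling up vectors that induce $\rho$ strictly gives a solution.

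Take a solution with as many tight inequalities as possible. Let $A$ be the affine space on which those inequalities are equalities. Every point of $A$ is a solution, since otherwise walking within $A$ toward a non-solution would make one more inequality tight.

Now $A$ is defined by at most $KD$ equations of the form $\langle w_a-w_b,\tilde p\rangle=1$ with $a\neq b$. Fewer than $K^2|P|$ such equations exist, so there are at most $(K^2|P|)^{KD}$ sets of at most $KD$ of them. We therefore list every $K$-labeling by finding one solution of each consistent set and recording the labeling it induces.

Each labeling gives at most $(2d+1)^K\le T^{2dK}$ tests, and $K^2|P|\le T^{3d+2}$. Finally, $2d+(3d+2)(d+1)\le12d^2$. $\square$

**Lemma 3 (Splitting).** *For every $k$-labeling $\rho$, the set $P$ has a partition into at most*
$$N_k=2\,(d+1)!\,(k+2d+3)^{\lceil d/2\rceil}$$
*parts on which $\rho$ is constant, each of the form $\{p\in P:\ell_1(p)\ge0,\dots,\ell_{d+1}(p)\ge0\}$ with $\ell_i$ affine.*

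*Proof.* **The polytope.** Let $w_1,\dots,w_k$ induce $\rho$ strictly. Add one large constant to all their last coordinates, and then append the $2D$ signed unit vectors of $\mathbb R^D$. The resulting $m=k+2D$ vectors still induce $\rho$ strictly, and the origin is interior to their convex hull. Both properties survive small perturbations, so we may assume that no $D+1$ of the vectors lie on an affine hyperplane. Then
$$Q=\{x\in\mathbb R^D:\langle w_j,x\rangle\le1\text{ for all }j\in[m]\}$$
is a bounded polytope with the origin in its interior, and at most $D$ constraints are tight at any point. So exactly $D$ are tight at each vertex, and their vectors form a basis.

**Its vertices.** Choose $c$ so that $\langle c,\cdot\rangle$ takes distinct values at the vertices. At a vertex $v$ with tight set $J$, write $c=\sum_{j\in J}\lambda_jw_j$. For $x\in Q$,
$$\langle c,v-x\rangle=\sum_{j\in J}\lambda_j\big(1-\langle w_j,x\rangle\big),$$
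and each bracket is nonnegative. Hence $v$ maximizes $\langle c,\cdot\rangle$ on the face where the constraints with $\lambda_j<0$ are tight. Likewise, it minimizes $\langle c,\cdot\rangle$ on the face where those with $\lambda_j>0$ are tight.

One of these two sets of constraints has size at most $\lfloor D/2\rfloor=\lceil d/2\rceil$. That set, together with the word "max" or "min", identifies $v$. So $Q$ has at most $2(m+1)^{\lceil d/2\rceil}$ vertices.

**Its cones.** Working upward in dimension, cut each proper face of $Q$ into pyramids with apex at its centroid, over the pieces of its own facets. This is the barycentric subdivision. It divides the boundary of $Q$ into simplices, one for each chain of faces $F_0\subset\dots\subset F_{D-1}$ with $\dim F_i=i$.

A face is determined by the constraints that are tight on all of it. Along a chain, this set starts with $D$ elements, shrinks at each of $D-1$ steps and stays nonempty. It therefore loses one element per step. So at most $D!$ chains start at each vertex, and there are at most $N_k$ simplices.

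The cones from the origin over these simplices cover $\mathbb R^D$ and have disjoint interiors. Each is defined by $D$ linear inequalities. Each simplex lies in a facet, on which some constraint $j$ is tight, and this $j$ maximizes $\langle w_j,x\rangle$ throughout the cone.

Finally, choose a shift $s\in\mathbb R^D$ so small that $\rho(p)$ is still the unique maximizer at every $\tilde p+s$. By avoiding finitely many hyperplanes, also ensure that no $\tilde p+s$ lies on the boundary of a cone. Group the points $p$ by the cone that contains $\tilde p+s$. $\square$

### 2.2 A high-probability bound from betting

**The forecaster $\mathrm{Bet}(\mathcal F)$.** There is one bettor for each $f\in\mathcal F$ and each $j\in\{2,\dots,T\}$. Her wealth starts at $W_0^{f,j}=1$. Let $W_t$ denote the total wealth after round $t$. In round $t$:

1. Compute the average stake at each $p\in P$:
$$g_t(p)=\sum_{f,j}\frac{W^{f,j}_{t-1}}{W_{t-1}}\cdot\frac{f(p)}j .$$
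2. Find a distribution $q_t$ on $P$ that minimizes $\max_{z\in P}\mathbb E_{p\sim q_t}\langle g_t(p),z-p\rangle$, and draw $\hat y_t\sim q_t$.
3. Observe $y_t$ and set $W_t^{f,j}=W_{t-1}^{f,j}\big(1+\langle f(\hat y_t),y_t-\hat y_t\rangle/j\big)$.

Step 2 is a linear program, and each wealth is a product of at most $T$ factors. So a round takes time polynomial in $|\mathcal F|$, $|P|$, $T$ and $d$.

For a test $f$, let
$$B(f)=\sum_{t=1}^T\langle f(\hat y_t),y_t-\hat y_t\rangle,\qquad n(f)=\#\{t:f(\hat y_t)\ne0\}.$$

**Lemma 4 (Betting).** *Let $\delta\in(0,1)$ and $\Lambda=\ln(eT|\mathcal F|/\delta)$. Against any adversary, with probability at least $1-\delta$, every $f\in\mathcal F$ satisfies*
$$B(f)\le3\sqrt{\Lambda\,n(f)}.$$

*Proof.* Each factor in Step 3 lies in $[\frac12,\frac32]$, so all wealths are positive and $\|g_t(p)\|_1\le\frac12$. Summing Step 3 over the bettors gives
$$W_t=W_{t-1}\big(1+\langle g_t(\hat y_t),y_t-\hat y_t\rangle\big).$$

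Consider the game in Step 2. Any distribution of $z$ has a mean $\bar z\in\mathcal C$. A point $p\in P$ within $1/T$ of $\bar z$ holds the expected payoff to $\langle g_t(p),\bar z-p\rangle\le\frac1{2T}$. By the minimax theorem, $q_t$ holds every $z\in P$ to $\frac1{2T}$. Rounding to $P$ shows that it holds every $y\in\mathcal C$ to $\frac1T$.

Given the past and $y_t$, the forecast has law $q_t$. Hence $\mathbb E W_T\le(1+1/T)^TW_0\le eT|\mathcal F|$. By Markov's inequality, $W_T\le e^\Lambda$ with probability at least $1-\delta$.

On this event no bettor has multiplied her wealth by more than $e^\Lambda$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, every $f$ and $j$ satisfy
$$\frac{B(f)}j-\frac{n(f)}{j^2}\le\Lambda,\qquad\text{that is,}\qquad B(f)\le j\Lambda+\frac{n(f)}j .$$
If $n(f)>\Lambda$, then $j=\lceil\sqrt{n(f)/\Lambda}\,\rceil$ lies in $\{2,\dots,T\}$ and gives $B(f)\le2\sqrt{\Lambda n(f)}+\Lambda\le3\sqrt{\Lambda n(f)}$. Otherwise $B(f)\le n(f)\le\sqrt{\Lambda n(f)}$. $\square$

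For $\mathcal F=\mathcal F_K$ with $K\le T^{d+1}$, Lemma 2 gives
$$\Lambda\le15Kd^2\ln T+\ln(1/\delta).\tag{1}$$

### 2.3 Proof of Theorem 3

Take $K=d+2\le T^{d+1}$. By Lemma 2, each round takes time $T^{O(d^3)}$. By (1), $\Lambda\le45d^3\ln(T/\delta)$. Assume the event of Lemma 4, which does not depend on any agent.

Let $u$ have $k$ actions, and let $\mathcal R$ be the partition that Lemma 3 gives for her best responses. A part $S=\{\ell_1\ge0,\dots,\ell_{d+1}\ge0\}$ is exactly the set with label 1 under the $d+2$ affine scores $0,-\ell_1,\dots,-\ell_{d+1}$. So the tests $\pm e_i\mathbf 1_S$ belong to $\mathcal F_{d+2}$, and $\beta(S)\le3\sqrt{\Lambda\,n(S)}$.

The counts $n(S)$ sum to $T$. Lemma 1, the bound $L\le2d$ and Cauchy–Schwarz now give
$$DSR(u)\le12d\sum_{S\in\mathcal R}\sqrt{\Lambda\,n(S)}\le12d\sqrt{\Lambda N_kT}.$$
Since $N_k=O_d(k^{\lceil d/2\rceil})$, the theorem follows. $\square$

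## 3 Forecasting in High Dimensions

The same forecaster with a larger family of tests gives the second theorem.

**Theorem 4.** *Given $k$, there is a forecaster with the following guarantee for every adversary and every $\delta\in(0,1)$. With probability at least $1-\delta$, every $L$-Lipschitz agent with $k$ actions has*
$$DSR(u)\le6L\sqrt{T\big(15kd^2\ln T+\ln(1/\delta)\big)}.$$
*For $\delta=T^{-2d}$, this is at most $25\,dL\sqrt{kT\ln T}$.*

*Proof.* If $k>T$, any forecaster on $P$ works, since Lemma 1 gives $DSR(u)\le2LT\le 2L\sqrt{kT}$. Otherwise run $\mathrm{Bet}(\mathcal F_k)$ and assume the event of Lemma 4.

Let $\rho$ be the labeling of $u$. For each action $a$, choose a signed unit vector $v_a$ that attains the $\ell_\infty$-norm in $\beta(\rho^{-1}(a))$. The test $f(p)=v_{\rho(p)}$ belongs to $\mathcal F_k$, so
$$\sum_{a\in[k]}\beta\big(\rho^{-1}(a)\big)=B(f)\le3\sqrt{\Lambda T}.$$
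Apply Lemma 1 and (1). $\square$

**Remark (Unknown $k$).** The forecaster need not be told $k$. Pool the bettors of $\mathcal F_1,\dots,\mathcal F_T$, and start each bettor of $\mathcal F_k$ with wealth $1/|\mathcal F_k|$. Then $W_0\le T^2$, so the proof of Lemma 4 gives $W_T\le eT^2/\delta$ with probability at least $1-\delta$. On that event, no bettor of $\mathcal F_k$ has multiplied her wealth by more than $eT^2|\mathcal F_k|/\delta$. The rest of the proof is unchanged, with $\Lambda$ larger by $\ln T$. Thus Theorem 4's first bound holds for all $k$ simultaneously, with 16 in place of 15. This forecaster takes time exponential in $T$.

## 4 Discussion and Conclusion

Both guarantees come from one algorithm with one parameter, the number $K$ of actions that its bettors can imitate. Agents with at most $K$ actions get regret $\widetilde O(\sqrt{KT})$ directly. Once $K\ge d+2$, every larger agent is covered as well, because her regions split into regions of small agents.

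We have not improved the exponent of $k$ in the efficient bound. It enters only through the number of parts in Lemma 3. Our argument leaves open whether a polynomial-time forecaster can reach $\widetilde O(\sqrt{kT})$ in a fixed dimension $d\ge3$.

## Appendix A: The Lipschitz Constant

An injective affine change of coordinates on $\mathcal C$ affects neither best responses nor swap regret.

**Lemma 5.** *There are affine coordinates in which $\mathcal C\subseteq[0,1]^d$ and every affine function $h:\mathcal C\to[0,1]$ is $2d$-Lipschitz in the $\ell_\infty$-norm.*

*Proof.* Let $r\le d$ be the dimension of $\mathcal C$. The case $r=0$ is trivial. Otherwise choose $x_0,\dots,x_r\in\mathcal C$ spanning a simplex of largest $r$-dimensional volume. Write each $y\in\mathcal C$ as $x_0+\sum_{i=1}^r z_i(x_i-x_0)$. Replacing $x_i$ by $y$ multiplies the volume by $|z_i|$, so $|z_i|\le1$.

Use the coordinates $(1+z_i)/2\in[0,1]$, padded with zeros. The slope of $h$ in coordinate $i$ is $2(h(x_i)-h(x_0))\in[-2,2]$, so $h$ is $2d$-Lipschitz. $\square$
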